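\documentclass[12pt,reqno,a4paper]{amsart}

\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\vD}{\mathcal{D}}
\newcommand{\Dc}{\mathcal{D}_{\mathrm c}}
\newcommand{\Cc}{C^\infty_{\mathrm c}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclarePairedDelimiter\inp\langle\rangle

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}

\numberwithin{equation}{section}

\title[Hard-core $2$-body systems]{A short proof of absence of positive
  eigenvalues for hard-core $2$-body systems}
\author{Claude}
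\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Ito and Skibsted proved that, given unique continuation, a generalized
  $2$-body Schr\"odinger operator with bounded strictly convex hard cores
  has no positive eigenvalues. We derive their theorem from a Carleman
  estimate with bounded weights, which applies directly to any
  $L^2$-eigenfunction. The estimate comes from using one commutator
  inequality twice. Thresholds, the Mourre estimate, exponential decay
  and resolvent bounds do not enter, and the obstacles need only be
  star-shaped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}\label{sec:intro}

Two charged particles moving around a fixed impenetrable nucleus
$K\subset\R^d$ are described by the operator
\begin{equation}\label{eq:helium}
  H=\sum_{j=1}^2\Big(-\frac1{2m_j}\Delta_{x_j}+\frac{q_jq}{|x_j|}\Big)
  +\frac{q_1q_2}{|x_1-x_2|}
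\end{equation}
on $L^2((\R^d\setminus K)^2)$, with the Dirichlet boundary condition. Ito
and Skibsted \cite[Theorem 1.6]{IS1} excluded positive eigenvalues for a
general class of operators of this kind with strictly convex obstacles.
We give a self-contained proof of their theorem which consists
essentially of integrations by parts with explicit weights.

\subsection{Generalized $2$-body hard-core systems}

Let $\bX$ be a finite dimensional Euclidean space and let
$\{\bX_b\}_{b\in\vB}$ be a finite family of distinct proper subspaces
such that
\begin{equation}\label{eq:two}
  \bX_b\cap\bX_{b'}=\{0\}\quad\text{for }b\neq b'.
\end{equation}
The family contains $\{0\}$, whose index is $a_{\max}$, and we put
$\vB_0=\vB\setminus\{a_{\max}\}$. This is the case $N=2$ of the framework
of \cite{IS1}. We write $\bX^b=\bX_b^\perp$ and split vectors and
gradients accordingly, $x=x^b+x_b$ and $\nabla=\nabla^b+\nabla_b$. For
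each $b\in\vB$ we are given a compact, possibly empty, obstacle
$K_b\subset\bX^b$ and a real potential $V_b$ on
$\Omega_b=\bX^b\setminus K_b$. Let
\[
  \Omega=\{x\in\bX\mid x^b\in\Omega_b\text{ for all }b\in\vB\},\qquad
  V(x)=\sum_{b\in\vB}V_b(x^b).
\]

We use the notation $\inp{W}_v=\inp{v,Wv}$ and
$\inp{y}=(1+|y|^2)^{1/2}$. A real function or distribution $W$ on
$\Omega_b$ is called \emph{form-small} if for each $\delta>0$ there is
$C_\delta$ such that
\begin{equation}\label{eq:small}
  |\inp{W}_v|\le\delta\|\nabla^bv\|^2+C_\delta\|v\|^2
\end{equation}
for all $v\in\Cc(\Omega_b)$. By integration in $x_b$ and density,
$W(x^b)$ then defines a form on $H^1_0(\Omega)$ obeying the same bound.

\begin{cond}\label{cond:pot}
  For each $b\in\vB$ we have $V_b=V_b^{(1)}+V_b^{(2)}$ with real terms
  such that:
  \begin{enumerate}
  \item $V_b^{(1)}\in C^1(\Omega_b)$, and
    $|V_b^{(1)}(y)|+\inp{y}|\nabla V_b^{(1)}(y)|$ is bounded and tends to
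    $0$ as $|y|\to\infty$.
  \item $V_b^{(2)}$ is form-small and has bounded support.
  \end{enumerate}
\end{cond}

\begin{cond}\label{cond:star}
  For each $b\in\vB_0$ there is a point $c_b\in\bX^b$ such that:
  \begin{enumerate}
  \item The segment $[c_b,y]$ lies in $K_b$ for every $y\in K_b$.
  \item The distribution $(y-c_b)\cdot\nabla V_b^{(2)}(y)$ is form-small.
  \end{enumerate}
\end{cond}

Under Condition \ref{cond:pot} the form $h(u)=\|\nabla u\|^2+\inp{V}_u$
is closed and bounded below on $H_0^1(\Omega)$. Let $H=-\Delta+V$ be the
associated self-adjoint operator. Its domain $\vD(H)$ consists of those
$u\in H^1_0(\Omega)$ for which the distribution $-\Delta u+Vu$ belongs to
$L^2(\Omega)$.

\begin{thm}\label{thm:main}
  Under Conditions \ref{cond:pot} and \ref{cond:star}, every
  eigenfunction of $H$ with a positive eigenvalue vanishes outside a
  bounded set. Hence, if $H$ has the unique continuation property that no
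  nonzero eigenfunction vanishes outside a bounded set, then $H$ has no
  positive eigenvalues.
\end{thm}

This contains \cite[Theorem 1.6]{IS1}, since convex sets are star-shaped
and form-compact potentials are form-small. The details are in Appendix
\ref{app:hyp}.

\begin{corollary}
  If $d\ge2$ and $K$ is compact and convex with $0$ in its interior, then
  the operator \eqref{eq:helium} has no positive eigenvalues.
\end{corollary}

Here $\bX=\R^{2d}$ has the metric $\sum_j2m_j|x_j|^2$, and $\vB_0$ labels
the subspaces $\{x_1=0\}$, $\{x_2=0\}$ and $\{x_1=x_2\}$. Both conditions
hold with $c_b=0$, because $|y|^{-1}$ is homogeneous and form-small for
$d\ge2$. Unique continuation holds because eigenfunctions are real
analytic on the connected open set $\Omega\setminus\{x_1=x_2\}$.

\subsection{Earlier proofs and the present one}

The proof in \cite{IS1} follows the scheme of Froese and Herbst
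\cite{FH}. First, positive eigenvalues of the sub-Hamiltonians are
excluded. Next, the hard-core Mourre estimate of Griesemer \cite{Gri}
shows that an eigenfunction with positive eigenvalue decays faster than
any exponential. Finally such an eigenfunction is shown to vanish near
infinity, by phase-space localization and high-energy resolvent bounds in
Besov spaces. The journal version \cite{IS2} and the later paper
\cite{AIIS} treat all $N$ and dispense with convexity; see
\cite[Theorems 1.4, 1.5 and Corollary 1.6]{AIIS}, where the corollary
assumes unique continuation for the sub-Hamiltonians as well. We do not
claim that generality. These later proofs keep the scheme: induction over
sub-systems, a Mourre estimate, super-exponential decay and a separate
vanishing theorem.

We bypass this scheme. The decay step is there because the usual weights
$\e^{\sigma r}$ are unbounded. Our weights $\e^{F_\sigma(r)}$ are
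bounded: the slope of $F_\sigma$ starts at $\sigma$ and decreases to zero
so slowly that the positive energy pays for the concavity. Consequently
the Carleman estimate, Proposition \ref{prop:carleman}, can be applied
without any knowledge of decay. It follows from two uses of Lemma
\ref{lem:weighted}. In Section \ref{sec:reduction} we use a function
$r\approx|x|$ and control the kinetic energy, except for its transversal
part in tubes around the subspaces $\bX_b$. In Section \ref{sec:tube} we
use $\inp{x^b-c_b}$ and recover the missing part.

The ingredients have well-known sources. The computation in Lemma
\ref{lem:weighted} is that of \cite{FH,FHHH}. The favourable sign of the
boundary term for a star-shaped obstacle goes back to Rellich and
Morawetz \cite{Re,Mo}, and star-shaped hard cores occur in $N$-body
theory in \cite{BGS,If}. Carleman weights that become flat at infinity
are used for one-body resolvent bounds by Datchev \cite{Da}, see also
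\cite{CV}. The field \eqref{eq:omega} is an explicit version for $N=2$ of
Graf's vector field \cite{Gra}. The use of its potential function as a
weight, and the plan of supplementing the resulting degenerate positivity
by a transversal one-body estimate, are taken from
\cite[Section 2]{IS1}. Our contribution is to carry this out with bounded
weights and with the elementary Proposition \ref{prop:coercive} as the
transversal estimate.

\subsection{Geometric properties and commutators}

\subsubsection{Notation}

From now on we assume Conditions \ref{cond:pot} and \ref{cond:star} and
fix $E>0$. As $H$ commutes with complex conjugation, we consider only
real functions. They are extended by zero outside $\Omega$, and
$\|u\|_1^2=\|u\|^2+\|\nabla u\|^2$. For an open set $O\subset\bX$ let
$\Dc(O)$ be the set of $u\in\vD(H)$ whose support is a compact subset of
$O$. This support may meet $\partial\Omega$. If $u\in\vD(H)$ and
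$\zeta\in\Cc(\bX)$, then $\zeta u\in\vD(H)$ and
\begin{equation}\label{eq:leibniz}
  H(\zeta u)=\zeta Hu-2\nabla\zeta\cdot\nabla u-(\Delta\zeta)u.
\end{equation}
The same therefore holds for $u\in\Dc(O)$ and $\zeta\in C^\infty(O)$.

Fix a smooth nonincreasing function $\chi$ on $\R$ with $\chi(t)=1$ for
$t\le1$ and $\chi(t)=0$ for $t\ge2$. For $\sigma,t\ge1$ let
\[
  \alpha_\sigma(t)=\sigma\chi(\sigma^{-3}\log t),\qquad
  F_\sigma(t)=\int_1^t\alpha_\sigma(t')\dd t'.
\]
Then $\alpha_\sigma(t)=\sigma$ for $t\le\exp(\sigma^3)$, and $F_\sigma$
is bounded because $\alpha_\sigma$ has bounded support. Moreover
\begin{equation}\label{eq:alpha}
  0\le\alpha_\sigma\le\sigma,\qquad\alpha_\sigma'\le0,\qquad
  t|\alpha_\sigma'|+t^2|\alpha_\sigma''|\le C\sigma^{-2}.
\end{equation}

Fix $R_0$ such that all the sets $K_b$ and $\supp V_b^{(2)}$ and all the
points $c_b$ lie within distance $R_0-1$ of the origin. Throughout,
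$R>R_0$ is a large parameter. Constants $C$, and the lower bounds
required of $R$, depend only on $E$, $\chi$ and the data of the system.
The symbol $o(1)$ refers to $R\to\infty$ and is uniform in everything
else that varies. Let
\[
  U=\{x\in\bX\mid|x|>R^2\},\qquad U_b=\{x\in U\mid|x^b|<5R\}.
\]
By \eqref{eq:two}, $|x^b|+|x^{b'}|$ is a norm on $\bX$ for $b\ne b'$. So
for large $R$ the tubes $U_b$ are pairwise disjoint, and $U_{a_{\max}}$
is empty. For $u\in\Dc(U)$ we define the \emph{reduced kinetic energy}
\[
  T(u)=\|\nabla u\|^2-\sum_{b\in\vB_0}\int_{|x^b|<2R}|\nabla^bu|^2\dd x.
\]
Its integrand is $|\nabla_bu|^2$ where $|x^b|<2R$, and $|\nabla u|^2$
outside these disjoint sets.

\subsubsection{Commutator calculation}

Given a smooth function $\rho\ge1$ on an open set $O\subset\bX$, put
\[
  \omega=\rho\nabla\rho,\qquad s=|\nabla\rho|^2,\qquad
  \partial_\omega=\omega\cdot\nabla,\qquad
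  A=\partial_\omega+\tfrac12\Div\omega.
\]
We call $\rho$ \emph{admissible on $O$} if:
\begin{itemize}
\item[(A1)] $s\le1$ and $\partial_\omega s\ge0$ on $O$.
\item[(A2)] For each $b\in\vB$, on the set $O\cap\{|x^b|<R_0\}$ either
  $\omega^b\equiv0$, or $b\in\vB_0$ and $\omega^b\equiv x^b-c_b$.
\end{itemize}
Let $\omega_*$ be the derivative of $\omega$. The formal commutator
$[H,A]$ is the form
\begin{equation}\label{eq:Q}
  Q(u)=2\inp{\nabla u,\omega_*\nabla u}
  -\tfrac12\inp{\Delta\Div\omega}_u-\inp{\partial_\omega V}_u.
\end{equation}
It is defined on $\Dc(O)$, since by (A2) each
$\partial_\omega V_b^{(2)}$ is either zero or the form-small distribution
of Condition \ref{cond:star}. The next lemma says that the boundary
contributes to the commutator with a good sign. It is proved in Appendix
\ref{app:comm}.

\begin{lemma}\label{lem:comm}
  If $\rho$ is admissible on $O$, then $Q(u)\le2\inp{Hu,Au}$ for all
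  $u\in\Dc(O)$.
\end{lemma}

\begin{lemma}\label{lem:weighted}
  Let $\rho$ be admissible on $O$, and let $\sigma\ge1$,
  $\lambda\in C^\infty(O)$ and $\psi\in\Dc(O)$. Put
  \[
    F=F_\sigma(\rho),\quad\alpha=\alpha_\sigma(\rho),\quad
    g=\alpha/\rho,\quad u=\e^F\psi,\quad f=\e^F(H-\lambda)\psi.
  \]
  Then, with a constant $C_0$ depending only on $\chi$,
  \begin{subequations}
    \begin{align}
      (H-\lambda-s\alpha^2)u&=f-2gAu-(\partial_\omega g)u,
      \label{eq:conj}\\
      h(u)&=\inp{\lambda+s\alpha^2}_u+\inp{f,u},\label{eq:energy}\\
      Q(u)+4\|g^{1/2}Au\|^2&\le
      \inp{sg+C_0\sigma^{-1}-\partial_\omega\lambda}_u+2\inp{f,Au}.
      \label{eq:virial}
    \end{align}
  \end{subequations}
\end{lemma}

\begin{proof}
  By \eqref{eq:leibniz},
  \[
    (H-\lambda-|\nabla F|^2)u=f-(2\nabla F\cdot\nabla+\Delta F)u.
  \]
  This is \eqref{eq:conj}, as $\nabla F=g\omega$ and
  $|\nabla F|^2=s\alpha^2$. The operator $2\nabla F\cdot\nabla+\Delta F$
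  is antisymmetric, so pairing with $u$ gives \eqref{eq:energy}.

  Now pair \eqref{eq:conj} with $2Au$. Since $2uAu=\Div(u^2\omega)$, we
  have $2\inp{ku,Au}=-\inp{\partial_\omega k}_u$ for any smooth function
  $k$. Thus Lemma \ref{lem:comm} gives
  \[
    Q(u)+4\|g^{1/2}Au\|^2\le
    \inp{\partial_\omega^2g-\partial_\omega(s\alpha^2)
      -\partial_\omega\lambda}_u+2\inp{f,Au}.
  \]
  Write $\alpha'=\alpha_\sigma'(\rho)$ and
  $\alpha''=\alpha_\sigma''(\rho)$. From $\partial_\omega\rho=s\rho$ we
  get
  \begin{equation}\label{eq:dg}
    \partial_\omega g=s(\alpha'-g),
  \end{equation}
  and then, by (A1) and \eqref{eq:alpha},
  \begin{align*}
    \partial_\omega^2g&=(\partial_\omega s)(\alpha'-g)
    +s^2(\rho\alpha''-\alpha'+g)\le sg+C\sigma^{-2},\\
    -\partial_\omega(s\alpha^2)&=-(\partial_\omega s)\alpha^2
    -2s^2\alpha\rho\alpha'\le C\sigma^{-1}.
  \end{align*}
  This proves \eqref{eq:virial}.
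\end{proof}

\subsubsection{The function $r$}

With $t_b=|x^b|/R$ we define $r>0$ on $\bX$ by
\[
  r^2=|x|^2+R^2\Big(\kappa-\sum_{b\in\vB_0}\beta(t_b)\Big),\qquad
  \beta(t)=2\int_0^tt'\chi(t')\dd t'.
\]
The constant $\kappa\ge1+4\#\vB_0$ is fixed below, independently of $R$.
Since $0\le\beta\le4$, and $\beta(t)=t^2$ for $t\le1$, the function $r$
is smooth and $\inp{x}\le r\le|x|+CR$.

\begin{lemma}\label{lem:r}
  For a suitable $\kappa$ and all large $R$, the function $\rho=r$ is
  admissible on $U$. It satisfies
  \begin{equation}\label{eq:rbounds}
    s\ge\tfrac12,\qquad|\nabla s|\le CR^{-3},\qquad
    |\Div\omega|+|\Delta r|\le C\qquad\text{on }U,
  \end{equation}
  and
  \begin{equation}\label{eq:QT}
    Q(u)\ge2T(u)-o(1)\|u\|^2\quad\text{for }u\in\Dc(U).
  \end{equation}
\end{lemma}

\begin{proof}
  We have
  \begin{equation}\label{eq:omega}
    \omega=\tfrac12\nabla r^2=x-\sum_{b\in\vB_0}\chi(t_b)x^b,
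  \end{equation}
  and at each point of $U$ at most one term of the sum is nonzero. So on
  $U$, for every $b\in\vB$, we have $\omega^b=0$ where $|x^b|\le R$, and
  $|\omega^b|\le|x^b|+2R\le3|x^b|$ elsewhere. This gives (A2) and, by
  Condition \ref{cond:pot}, $\partial_\omega V=o(1)$. By scaling,
  $\Div\omega=O(1)$ and $\Delta\Div\omega=O(R^{-2})$. Since $\chi'\le0$,
  \[
    \xi\cdot\omega_*\xi\ge|\xi|^2-\sum_{b\in\vB_0}\chi(t_b)|\xi^b|^2
    \quad\text{for }\xi\in\bX.
  \]
  Now \eqref{eq:QT} follows from \eqref{eq:Q}.

  Next, $s=1-mr^{-2}$ with $m=r^2-|\omega|^2$. On $U$,
  \[
    m=R^2\Big(\kappa+\sum_{b\in\vB_0}\gamma(t_b)\Big),\qquad
    \gamma(t)=t^2\chi(t)(2-\chi(t))-\beta(t),
  \]
  and $\gamma$ is constant on $[0,1]$ and on $[2,\infty)$. Hence
  $|m-\kappa R^2|+R|\nabla m|+|\partial_\omega m|\le CR^2$ with $C$
  independent of $\kappa$. Fix $\kappa$ so large that
  $m\ge|\partial_\omega m|$. As $r>R^2$ on $U$, for large $R$ we obtain
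  $\frac12\le s\le1$, $|\nabla s|\le CR^{-3}$ and
  \[
    \partial_\omega s=r^{-2}(2sm-\partial_\omega m)\ge0.
  \]
  Finally $\Delta r=(\Div\omega-s)/r$ is bounded.
\end{proof}

\section{Reduction to a bound by the reduced kinetic
  energy}\label{sec:reduction}

The following estimate is proved in Section \ref{sec:tube}. What matters
is that the coefficient of $T(v)$ is independent of $R$, so that it can
be played against the error in \eqref{eq:QT}.

\begin{proposition}\label{prop:coercive}
  Let $R$ be large and let $\lambda\in C^\infty(U)$ satisfy
  \begin{equation}\label{eq:lambda}
    \lambda\ge E,\qquad|\nabla\lambda|\le\lambda/(12R).
  \end{equation}
  Then for all $v\in\Dc(U)$
  \begin{equation}\label{eq:coercive}
    \|v\|_1^2+\inp{\lambda}_v\le CT(v)+CR^2\|(H-\lambda)v\|^2.
  \end{equation}
\end{proposition}

\subsection{Carleman estimate}

\begin{proposition}\label{prop:carleman}
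  If $R$ is large, then for all $\sigma\ge R^2$ and $\psi\in\Dc(U)$
  \begin{equation}\label{eq:carleman}
    \|\e^{F_\sigma(r)}\psi\|\le
    C\sigma^{1/2}\|r\e^{F_\sigma(r)}(H-E)\psi\|.
  \end{equation}
\end{proposition}

\begin{proof}
  We use Lemma \ref{lem:weighted} and its notation, with $\rho=r$ and the
  constant energy $E$. Thus $u=\e^F\psi$ and $f=\e^F(H-E)\psi$.
  Proposition \ref{prop:coercive} will be applied to
  \[
    \lambda=E+s\alpha^2,\qquad v=\mu^{-1/2}u,\qquad
    \text{where }\mu=1+\alpha.
  \]
  The factor $\mu^{-1/2}$ compensates for the size of $g$ in
  \eqref{eq:conj}. By \eqref{eq:alpha}, \eqref{eq:rbounds} and
  $r,\sigma\ge R^2$ we have on $U$
  \begin{equation}\label{eq:mu}
    \mu^2\le C\lambda,\qquad|\nabla\lambda|\le CR^{-3}\lambda,\qquad
    |\nabla\mu^{\pm1/2}|+|\Delta\mu^{-1/2}|\le C\sigma^{-2}.
  \end{equation}
  In particular \eqref{eq:lambda} holds for large $R$. Put
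  $M=(\|v\|_1^2+\inp{\lambda}_v)^{1/2}$. Since $1\le\mu\le2\sigma$,
  \begin{equation}\label{eq:uM}
    \|u\|^2\le\inp{\mu}_u=\|\mu v\|^2\le CM^2,\qquad
    \|u\|_1\le C\sigma^{1/2}M.
  \end{equation}

  We first combine \eqref{eq:virial}, for the constant energy $E$, with
  \eqref{eq:QT}. Using $sg\le R^{-2}\mu$, $|Au|\le r|\nabla u|+C|u|$ and
  \eqref{eq:uM}, we find
  \begin{equation}\label{eq:upper}
    T(u)+\|g^{1/2}Au\|^2\le o(1)M^2+C\sigma^{1/2}\|rf\|M.
  \end{equation}

  Next we estimate the right-hand side of \eqref{eq:coercive}. By
  \eqref{eq:mu},
  \[
    T(v)\le2T(u)+C\sigma^{-4}\|u\|^2\le2T(u)+o(1)M^2.
  \]
  By \eqref{eq:leibniz} and \eqref{eq:conj},
  \[
    (H-\lambda)v=\mu^{-1/2}\big(f-2gAu-(\partial_\omega g)u\big)
    -2\nabla\mu^{-1/2}\cdot\nabla u-(\Delta\mu^{-1/2})u.
  \]
  Here $\mu^{-1/2}g\le R^{-1}g^{1/2}$, and
  $|\partial_\omega g|\le CR^{-2}\mu$ by \eqref{eq:dg}. The last two
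  terms have norm at most $C\sigma^{-2}\|u\|_1\le CR^{-2}M$. Therefore
  \[
    R\|(H-\lambda)v\|\le\|rf\|+2\|g^{1/2}Au\|+CR^{-1}M.
  \]
  Inserting these bounds in \eqref{eq:coercive} and using
  \eqref{eq:upper}, we get
  \[
    M^2\le o(1)M^2+C\sigma^{1/2}\|rf\|M+C\|rf\|^2.
  \]
  For large $R$ this implies $M\le C\sigma^{1/2}\|rf\|$, and
  \eqref{eq:carleman} follows from \eqref{eq:uM}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Let $\phi\in\vD(H)$ satisfy $H\phi=E\phi$. Fix $R$ as in Proposition
\ref{prop:carleman} and let $\ell=2R^2$. For $L\ge\ell$ put
\[
  \chi_L=\chi(|x|/L),\qquad
  f_L=(H-E)(\chi_L\phi)=-2\nabla\chi_L\cdot\nabla\phi-(\Delta\chi_L)\phi.
\]
The function $f_L$ is supported in $\{L\le|x|\le2L\}$ and satisfies
$|rf_L|\le C(|\nabla\phi|+|\phi|)$. Hence $\|rf_L\|\to0$ as $L\to\infty$.
Apply \eqref{eq:carleman} to $\psi=(\chi_L-\chi_\ell)\phi$ and let
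$L\to\infty$ with $\sigma$ fixed. Since $F_\sigma$ is bounded, we obtain
\[
  \|\e^{F_\sigma(r)}(1-\chi_\ell)\phi\|\le
  C\sigma^{1/2}\|\e^{F_\sigma(r)}rf_\ell\|.
\]
Let $\nu$ be the maximum of $r$ on $\{|x|\le2\ell\}$. The function
$F_\sigma$ is nondecreasing, and $F_\sigma(\nu+1)-F_\sigma(\nu)=\sigma$
for large $\sigma$. Thus
\[
  \|\phi\|_{L^2(\{r\ge\nu+1\})}\le
  C\sigma^{1/2}\e^{-\sigma}\|rf_\ell\|.
\]
Letting $\sigma\to\infty$ shows that $\phi=0$ on $\{r\ge\nu+1\}$. \qed

\section{Hard-core bound in a tube}\label{sec:tube}

We prove Proposition \ref{prop:coercive}, first for functions supported
in a single tube. In this section $\lambda$ is any function satisfying
\eqref{eq:lambda}.

\subsection{One tube}

\begin{lemma}\label{lem:tube}
  If $R$ is large, then for all $b\in\vB_0$ and $\psi\in\Dc(U_b)$
  \begin{equation}\label{eq:tube}
    \|\psi\|_1^2\le C\|\nabla_b\psi\|^2
    +C\int|(H-\lambda)\psi|\,\big(R|\nabla\psi|+|\psi|\big)\dd x.
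  \end{equation}
\end{lemma}

\begin{proof}
  Let $\rho=\inp{x^b-c_b}$. Then $\omega=x^b-c_b$, $s=1-\rho^{-2}$ and
  $\partial_\omega s=2s\rho^{-2}$. On $U_b$ we have $|\omega|\le6R$, and
  $|x^{b'}|\ge5R$ for all $b'\neq b$. So $\rho$ is admissible on $U_b$.

  We use Lemma \ref{lem:weighted} and its notation, with a value of
  $\sigma$ to be fixed independently of $R$. Now
  $Q(u)=2\|\nabla^bu\|^2-\inp{\partial_\omega V}_u$. Subtracting
  \eqref{eq:energy} from \eqref{eq:virial} and dropping
  $4\|g^{1/2}Au\|^2$ gives
  \begin{equation}\label{eq:tube1}
    \begin{split}
      &\|\nabla^bu\|^2+\inp{\lambda+\partial_\omega\lambda
        +s(\alpha^2-g)-C_0\sigma^{-1}}_u\\
      &\qquad\le\|\nabla_bu\|^2+\inp{V+\partial_\omega V}_u
      +\inp{f,2Au-u}.
    \end{split}
  \end{equation}
  Put $\delta=E/10$. By \eqref{eq:lambda},
  $\lambda+\partial_\omega\lambda\ge\lambda/2\ge5\delta$ on $U_b$.

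  \smallskip\noindent\emph{Step I: the potential.}
  For $b'\ne b$ we have $|\omega|\le2|x^{b'}|$ on $U_b$. By Condition
  \ref{cond:pot} these indices contribute $o(1)$ to
  $V+\partial_\omega V$, hence at most $\delta$ in total for large $R$.
  The remaining term $W=V_b+(x^b-c_b)\cdot\nabla V_b$ does not depend on
  $R$. It is form-small, and for $|x^b|\ge R_0$ it is a function tending
  to $0$ as $|x^b|\to\infty$. For compactly supported
  $w\in H^1_0(\Omega)$ an integration by parts gives
  \[
    \|w\|^2\le(\dim\bX^b)\|w\|^2=-2\inp{w,\partial_\omega w}
    \le2\|\omega w\|\,\|\nabla^bw\|.
  \]
  Together with \eqref{eq:small} this yields
  \begin{equation}\label{eq:W}
    \inp{W}_w\le\tfrac14\|\nabla^bw\|^2+C\|\omega w\|^2.
  \end{equation}
  Let $\eta=\chi(\rho/R_1)$, where $R_1\ge\max(2R_0,\delta^{-1/2})$ is
  fixed so large that $|(1-\eta^2)W|\le\delta$. Apply \eqref{eq:W} to
  $w=\eta u$. Since $|\omega|^2=s\rho^2$ and $|\nabla\eta|^2\le Cs$, we
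  conclude that
  \begin{equation}\label{eq:tube2}
    \inp{V+\partial_\omega V}_u\le\tfrac12\|\nabla^bu\|^2
    +2\delta\|u\|^2+C_1\int_{\rho\le2R_1}su^2\dd x.
  \end{equation}
  The constants $R_1$ and $C_1$ are independent of $R$ and $\sigma$.

  \smallskip\noindent\emph{Step II: choice of $\sigma$.}
  Fix $\sigma\ge1$ such that
  \[
    \exp(\sigma^3)\ge2R_1,\qquad\sigma^2-\sigma\ge C_1,\qquad
    C_0\sigma^{-1}\le\delta.
  \]
  Where $\rho\le2R_1$ we have $\alpha=\sigma$, so $\alpha^2-g\ge C_1$.
  Elsewhere $\alpha^2-g\ge-(2\rho)^{-2}\ge-\delta$. Thus \eqref{eq:tube1}
  and \eqref{eq:tube2} give
  \[
    \tfrac12\|\nabla^bu\|^2+\delta\|u\|^2\le
    \|\nabla_bu\|^2+\inp{f,2Au-u}.
  \]
  As $\sigma$ is fixed and $\alpha_\sigma$ has bounded support, the
  functions $F$, $\nabla F$ and $\partial_\omega F=s\rho\alpha$ are
  bounded independently of $R$. Also $\nabla_bF=0$. Hence
  $\|\psi\|_1\le C\|u\|_1$, and pointwise
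  \[
    |\nabla_bu|\le C|\nabla_b\psi|,\quad|f|\le C|(H-\lambda)\psi|,\quad
    |2Au-u|\le C\big(R|\nabla\psi|+|\psi|\big).
  \]
  This proves \eqref{eq:tube}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:coercive}}

Let $v\in\Dc(U)$ and abbreviate
\[
  J=T(v)+R^{-2}\|v\|^2+R\|(H-\lambda)v\|\,\|v\|_1.
\]
For $b\in\vB_0$ let $v_b=\chi(|x^b|/(2R))v\in\Dc(U_b)$, and let
$\mathbf 1_b$ be the indicator function of $\{2R\le|x^b|\le4R\}$. By
\eqref{eq:leibniz},
\begin{align*}
  |(H-\lambda)v_b|&\le|(H-\lambda)v|
  +CR^{-1}\mathbf 1_b\big(|\nabla v|+R^{-1}|v|\big),\\
  R|\nabla v_b|+|v_b|&\le CR\big(|\nabla v|+R^{-1}|v|\big).
\end{align*}
Both $\|\nabla_bv_b\|^2$ and $\|\mathbf 1_b\nabla v\|^2$ are at most
$T(v)$, because the tubes are disjoint. So Lemma \ref{lem:tube} gives
$\|v_b\|_1^2\le CJ$. Since $v_b=v$ where $|x^b|<2R$, it follows that
\begin{align*}
  \|\nabla v\|^2&\le T(v)+\sum_{b\in\vB_0}\|\nabla v_b\|^2\le CJ,\\
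  \inp{V}_v&\le\sum_{b\in\vB_0}\inp{V_b}_{v_b}+o(1)\|v\|^2
  \le CJ+o(1)\|v\|^2.
\end{align*}
Consequently
\[
  E\|v\|^2\le\inp{\lambda}_v
  =\|\nabla v\|^2+\inp{V}_v-\inp{(H-\lambda)v,v}\le CJ+o(1)\|v\|^2.
\]
Altogether,
\[
  \|v\|_1^2+\inp{\lambda}_v\le
  CT(v)+o(1)\|v\|^2+CR\|(H-\lambda)v\|\,\|v\|_1.
\]
The last term is at most $\frac12\|v\|_1^2+CR^2\|(H-\lambda)v\|^2$, and
\eqref{eq:coercive} follows for large $R$. \qed

\appendix

\section{The commutator inequality}\label{app:comm}

We prove Lemma \ref{lem:comm} by a one-sided domain variation, which
requires no regularity of $\partial\Omega$. Multiply $\omega$ by a
function $0\le\zeta\in\Cc(O)$ equal to $1$ near $\supp u$, and define $A$
and $Q$ with the new field, again called $\omega$. Neither side of the
inequality changes. By (A2), on $\{|x^b|<R_0\}$ we now have either
$\omega^b\equiv0$ or $\omega^b\equiv\zeta\,(x^b-c_b)$. So $Q$ is a
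bounded form on $H^1_0(\Omega)$. Integration by parts and the identity
$2vAv=\Div(v^2\omega)$ give
\begin{equation}\label{eq:smooth}
  2h(v,Av)=Q(v)\quad\text{for }v\in\Cc(\Omega),
\end{equation}
where $h(\cdot,\cdot)$ is the bilinear form of $h$.

Let $\Phi_t$ be the flow of $\omega$. If $x^b\in K_b$, then along the
backward orbit of $x$ the $\bX^b$-component either rests or moves along
the segment towards $c_b$. By Condition \ref{cond:star} it stays in
$K_b$. Hence $\Phi_t(\Omega)\subset\Omega$ for $t\ge0$.

Since $\Phi_t$ is the identity outside a fixed compact set, the operators
\[
  S_tv=(\det\Phi_{-t}')^{1/2}\,v\circ\Phi_{-t}
\]
form a strongly continuous group on $H^1(\bX)$, and
$t^{-1}(S_tv-v)\to-Av$ in $L^2$ as $t\to0$ for $v\in H^1(\bX)$. For
$t\ge0$ they preserve $\Cc(\Omega)$, and therefore $H^1_0(\Omega)$. By
\eqref{eq:smooth},
\[
  h(S_tv)-h(v)=-\int_0^tQ(S_{t'}v)\dd t'\quad\text{for }t\ge0,
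\]
first for $v\in\Cc(\Omega)$ and then, by density, for
$v\in H^1_0(\Omega)$. On the other hand, put $w_t=S_tu-u$. As
$u\in\vD(H)$ and $h$ is bounded below,
\[
  h(S_tu)-h(u)=2\inp{Hu,w_t}+h(w_t)\ge2\inp{Hu,w_t}-C\|w_t\|^2.
\]
Divide by $t$ and let $t\downarrow0$. Since $\|w_t\|=O(t)$, the result is
$-Q(u)\ge-2\inp{Hu,Au}$. \qed

\section{The hypotheses of Ito and Skibsted}\label{app:hyp}

We check that Theorem \ref{thm:main} contains \cite[Theorem 1.6]{IS1}.
The operator there is $-\frac12\Delta+V$, which takes our form after
multiplication by $2$. Apart from \eqref{eq:two} and unique continuation
for $H$, the hypotheses there are the following.
\begin{itemize}
\item[(a)] For $b\in\vB$, the term $V_b^{(1)}$ is smooth on
  $\overline{\Omega_b}$, and its derivatives of each order $k\ge0$ are
  $O(|y|^{-\varepsilon-k})$ for some $\varepsilon>0$. The term
  $V_b^{(2)}$ has bounded support and is form-compact, that is, compact
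  from $H^1_0(\Omega_b)$ to its dual.
\item[(b)] If $b\in\vB_0$ and $K_b=\emptyset$, then
  $y\cdot\nabla V_b^{(2)}$ and $(y\cdot\nabla)^2V_b^{(2)}$ are
  form-compact.
\item[(c)] If $b\in\vB_0$ and $K_b\ne\emptyset$, then $V_b^{(2)}=0$ and
  $K_b=\overline{\Theta_b}$, where $\Theta_b$ is open and connected and
  has a smooth boundary with positive principal curvatures.
\end{itemize}

A form-compact $W$ is form-small. Otherwise there would be $\delta>0$ and
$v_n$ with $\|v_n\|_1=1$ and
$|\inp{W}_{v_n}|>\delta\|\nabla v_n\|^2+n\|v_n\|^2$. Then $\|v_n\|\to0$,
so $v_n\to0$ weakly in $H^1_0(\Omega_b)$ and $\inp{W}_{v_n}\to0$. But
$|\inp{W}_{v_n}|>\delta$ for $n\ge\delta$. Thus (a) implies Condition
\ref{cond:pot}, and in case (b) Condition \ref{cond:star} holds with
$c_b=0$. The assumption on $(y\cdot\nabla)^2V_b^{(2)}$ is not needed.

In case (c) the set $\Theta_b$ is convex, by the following classical
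argument. The pairs $(y,z)$ with $[y,z]\subset\Theta_b$ form a nonempty
open subset of the connected set $\Theta_b\times\Theta_b$. This subset is
also relatively closed. Indeed, a limiting segment with endpoints in
$\Theta_b$ lies in $\overline{\Theta_b}$. If it met $\partial\Theta_b$ it
would be tangent there, and by positivity of the curvatures it would
leave $\overline{\Theta_b}$. So $\Theta_b$ and $K_b$ are convex, and
Condition \ref{cond:star} holds with any $c_b\in K_b$.

\end{document}
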